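# On Differential Invariants of Hypersurfaces of Constant Hessian Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\geqslant2$ and every $1\leqslant r\leqslant n$, the algebra of $\mathsf{SA}_{n+1}(\mathbb R)$-differential invariants of generic hypersurfaces $H^n\subset\mathbb R^{n+1}$ of constant Hessian rank $r$ is shown to have a single generator. When $r=n$, *every* nonconstant invariant is a generator. When $r<n$, one invariant generates at every jet carrying a moving frame, outside an exceptional set which is described geometrically. For parabolic surfaces with $W\neq0$ there is no exception: the Chen–Merker invariant $M$ generates everywhere. On an arbitrary non-homogeneous branch two generators suffice, and one suffices on every proper branch without symmetry. Examples show that these restrictions cannot be dropped.

## 1. Introduction

When a Lie group acts on submanifolds, finitely many differential invariants produce all the others by invariant differentiation. This is the Lie–Tresse theorem; see [FO] for the moving frame version and [KL] for the rational version. It does not say how few invariants are needed.

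For surfaces in $\mathbb R^3$, the answer has repeatedly been *one*. Olver [O] proved that the Pick invariant generates the equi-affine invariants of generic elliptic and hyperbolic surfaces. Hubert and Olver [HO] obtained analogous results in conformal and projective geometry. Chen and Merker [CM] treated parabolic surfaces, those of Hessian rank $1$. On their main branch $W\neq0$, two invariants $W$ and $M$ generate, and $M$ alone generates wherever $\mathcal D_2M\neq0$. On the branch of cones they use two generators, $X$ and $Y$. Arnaldsson and Valiquette [AV] then showed that, under the full affine group, each branch of their classification which has invariants is generically generated by one of them.

These results concern dimension $2$, and rest on explicit commutators and syzygies. In higher dimension, Merker [M, Problem 1.3] asked for the algebras of invariants in Hessian rank $1$, and obtained normal forms. The lack of a general result on the size of generating sets is pointed out in [AV]. For curves, Kruglikov, Schneider and Steneker [KSS] observe that the codimension plus one is an upper bound. We know of no earlier single-generator theorem for equi-affine hypersurfaces of arbitrary dimension.

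**Question 1.1.** *Does one generator suffice in every dimension and every Hessian rank? At every jet? On every branch?*

We answer the first question positively. The other two have negative answers as stated, and we prove positive ones under explicit conditions. Three mechanisms are used.

For nondegenerate hypersurfaces we start from Olver's commutator trick [O]. We then show that the algebraic relations among the derivatives of two invariants determine the ratio of their *symbols*. This replaces the search for syzygies.

For degenerate hypersurfaces, differentiation along the rulings takes place on a finite-dimensional manifold. There we apply the transversality argument behind the embedding theorems of Takens, Aeyels and Sauer–Yorke–Casdagli [T, A, SYC].

For arbitrary branches, we adapt Pogudin's proof [P] of the primitive element theorem, which goes back to Kolchin [Ko], to noncommuting derivations. We combine it with a count of jets.

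## 2. Presentation of the Results

Everything is local and real analytic. We consider graphs $u=F(x_1,\dots,x_n)$, $n\geqslant2$, whose Hessian has constant rank $r\geqslant1$. Unless stated otherwise, $G=\mathsf{SA}_{n+1}(\mathbb R)$, with Lie algebra $\mathfrak g$.

Where $G$ acts locally freely on $\ell$-jets, a cross-section defines a moving frame, a normal form with Taylor coefficients $I_\alpha$, and invariant derivations $\mathcal D_1,\dots,\mathcal D_n$. Every invariant is a function of the $I_\alpha$. The recurrence formulas of Fels and Olver [FO], restricted as in [CM] to jets of rank $r$, give
$$\mathcal D_iI_\alpha=I_{\alpha+e_i}+\big(\text{a function of the }I_\beta\text{ with }|\beta|\leqslant\max(|\alpha|,\ell+1)\big).\tag{2.1}$$
This function is analytic, and it is rational for an algebraic cross-section. Hence the invariants of order $\leqslant\ell+1$ generate on the whole domain of the frame.

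**Definition 2.2.** An invariant $J$ *generates at an infinite jet* $z$ if every invariant defined near $z$ is, near $z$, an analytic function of $J$ and finitely many of its invariant derivatives. Invariants $J_1,\dots,J_e$ *generate a field $K$ rationally* if $K=\mathbb R\langle J_1,\dots,J_e\rangle$, the smallest subfield containing them and $\mathbb R$ which is stable under the $\mathcal D_i$.

Rational generation implies generation at generic jets.

**Main Theorem.** *For every $n\geqslant2$ and every $1\leqslant r\leqslant n$, the algebra of equi-affine differential invariants of generic hypersurfaces $H^n\subset\mathbb R^{n+1}$ of constant Hessian rank $r$ is generated by one invariant.*

The two cases $r=n$ and $r<n$ have stronger forms. For $r=n$, we use the usual third order moving frame, recalled in Section 4.

**Theorem 2.3.** *When $r=n$, every nonconstant rational function of the $I_\alpha$ generates the field $\mathbb R(I_\alpha)$ rationally. In particular, the Pick invariant does.*

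When $r<n$, the tangent hyperplane is constant along affine subspaces of dimension $n-r$, the *rulings*. The tangent hyperplanes form an $r$-dimensional submanifold of the dual space, whose $N$-jet we call the *dual $N$-jet*.

**Theorem 2.4.** *Let $1\leqslant r<n$. Take any moving frame, of order $\ell$, whose normal forms begin with $u=\frac12\sum_{i\leqslant r}\pm x_i^2$. Fix $N\geqslant\ell+1$. Call a jet* exceptional *if the stabilizer of its dual $N$-jet has an open orbit in the ruling through the base point.*

**(1)** *There is one invariant, of order $\leqslant N+1$, which generates at every non-exceptional jet in the domain of the frame.*

**(2)** *For $N$ large, the dual $N$-jet has discrete stabilizer outside a proper algebraic subset. So such frames exist, and generic jets are not exceptional.*

For surfaces, in the notation of [CM], no genericity condition is left.

**Theorem 2.5.** *Let $n=2$ and $r=1$.*

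**(1)** *On the branch $S\neq0$, $W\neq0$, the invariant $M$ generates at every jet, and*
$$W^3=\tfrac3{40}\big(\mathcal D_2^2M-7\,\mathcal D_2M+12\,M\big).$$

**(2)** *On the branch $S\neq0$, $W\equiv0$, $X\neq0$, the invariant $X+Y$ generates at every jet.*

Next, allow any connected algebraic group $G$, acting algebraically on a variety which contains $\mathbb R^{n+q}$ as a Zariski open set. A *branch* $\mathcal E=(\mathcal E_k)$ is an irreducible invariant system of algebraic differential equations for $n$-dimensional graphs, possibly with no equation. Let $m\leqslant n$ be the number of functionally independent invariants on a generic member. Thus $m=0$ for homogeneous submanifolds, and $m=n$ in the absence of continuous symmetries. Precise definitions are in Section 7.

**Theorem 2.6.** *Let $K$ be the field of rational invariants of a branch with $m\geqslant1$, or a finite extension of it. For every system of invariant derivations:*

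**(1)** *$K$ is generated rationally by $q+1$ invariants, hence by two for hypersurfaces.*

**(2)** *One invariant suffices if $\dim\mathcal E_k=o(k^m)$.*

**(3)** *One invariant suffices on every branch of hypersurfaces with $m=n$ which satisfies a nontrivial equation. For $G=\mathsf{SA}_{n+1}(\mathbb R)$, the hypersurfaces of constant Hessian rank $r<n$ form such a branch.*

The restrictions above are needed.

**Theorem 2.7.** *Let $G=\mathsf{SA}_{n+1}(\mathbb R)$.*

**(1)** *When $r=n$, no invariant generates at every jet in the domain of the moving frame.*

**(2)** *When $n\geqslant6$ and $r=n-1$, there are jets carrying a moving frame at which no single invariant generates.*

**(3)** *There is a branch of surfaces with $m=1$ which needs two rational generators, whichever single invariant derivation is used.*

We do not decide, for each branch with $0<m<n$, whether one or two generators are needed. Nor do we claim that the order in Theorem 2.4 is minimal.

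## 3. Parabolic Surfaces $S^2\subset\mathbb R^3$: Generation by $M$

We prove Theorem 2.5. On the branch $W\neq0$, the normal form $u=F(x,y)$ of [CM] satisfies
$$\begin{aligned}f_0&:=F(x,0)=\tfrac{x^2}2+M\tfrac{x^5}{120}+O(x^6),\\ f_1&:=F_y(x,0)=\tfrac{x^2}2+W\tfrac{x^3}6+I_{5,1}\tfrac{x^5}{120}+O(x^6).\end{aligned}$$
By [CM, §20], $W$ and $M$ generate at every jet of this branch, and for $j+k\geqslant2$:
$$\mathcal D_2I_{j,k}=I_{j,k+1}+\Phi_2^{j,k}-W\,\Phi_4^{j,k}+\tfrac43W\,\Phi_5^{j,k}-\tfrac89W^2\,\Phi_6^{j,k}.\tag{3.1}$$
Here the $\Phi$'s are the prolongation coefficients of $y\partial_y-u\partial_u$, $u\partial_x$, $x\partial_y$, $u\partial_y$, evaluated on the normal form:
$$\begin{aligned}\Phi_2^{j,k}&=-(k+1)I_{j,k},&\Phi_4^{j,k}&=-\tfrac12\,\partial_x^{j+1}\partial_y^k(F^2)(0),\\ \Phi_5^{j,k}&=-j\,I_{j-1,k+1},&\Phi_6^{j,k}&=-\tfrac12\,\partial_x^{j}\partial_y^{k+1}(F^2)(0).\end{aligned}$$
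In particular, as in [CM],
$$\mathcal D_2W=2W,\qquad \mathcal D_2M=I_{5,1}-M+\tfrac{80}9W^3.\tag{3.2}$$

We need one more instance of (3.1). Since the Hessian determinant vanishes,
$$F_{yy}(x,0)=\frac{(f_1')^2}{f_0''}=x^2+Wx^3+\tfrac14W^2x^4+\big(\tfrac1{12}I_{5,1}-\tfrac16M\big)x^5+O(x^6).$$
So $I_{4,2}=6W^2$ and $I_{5,2}=10I_{5,1}-20M$. Furthermore,
$$\Phi_4^{5,1}=-\partial_x^6(f_0f_1)(0)=0,\qquad\Phi_5^{5,1}=-30W^2,\qquad\Phi_6^{5,1}=-\partial_x^5\big(f_1^2+f_0F_{yy}\big)(0)=-80W.$$
Therefore
$$\mathcal D_2I_{5,1}=8I_{5,1}-20M+\tfrac{280}9W^3.$$
Apply $\mathcal D_2$ to the second equation of (3.2) and eliminate $I_{5,1}$:
$$\mathcal D_2^2M=7\,\mathcal D_2M-12M+\tfrac{40}3W^3.$$
The real cube root is analytic away from $0$, so (1) follows.

On the branch $W\equiv0$, $X\neq0$, the invariants $X,Y$ generate, with $\mathcal D_2X=3X$ and $\mathcal D_2Y=5Y$ [CM, §20]. For $J=X+Y$ we get $X=\frac12(5J-\mathcal D_2J)$ and $Y=\frac12(\mathcal D_2J-3J)$. This proves (2). ∎

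## 4. Branch $r=n$: Every Nonconstant Invariant Generates

**4.1. The moving frame.** Let $\varepsilon(x)=\sum\varepsilon_ix_i^2$, with $\varepsilon_i=\pm1$. Indices are raised and traces are taken with $\varepsilon$. The normal form is
$$u=\tfrac12\varepsilon(x)+\tfrac16C(x,x,x)+F_4(x)+F_5(x)+\cdots,$$
with $F_k$ homogeneous of degree $k$ and $C$ trace-free. The residual group $\mathsf{SO}(\varepsilon)$ is used to put $C$ in a fixed linear subspace $\Sigma$ of the trace-free cubics, complementary to $\mathfrak{so}(\varepsilon)\cdot C$ for generic $C\in\Sigma$. We allow any such $\Sigma$.

One exists. With distinct $\lambda_j>0$, the trace-free cubic
$$x_1\sum_{j\geqslant2}\lambda_j\varepsilon_jx_j^2-\tfrac13\Big(\sum_{j\geqslant2}\lambda_j\Big)\varepsilon_1x_1^3$$
has nonzero squared norm and discrete stabilizer. So we may take for $\Sigma$ a complement to the tangent space of its orbit which contains it.

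Let $K$ be the field generated by the coordinates on $\Sigma$ and the coefficients of the $F_k$. The $\mathcal D_i$ have coefficients of order $3$, and they agree with the total derivatives on the cross-section. They are orthonormal for the Blaschke metric
$$g=|\det u_{kl}|^{-1/(n+2)}\,h,\qquad h=\sum u_{ij}\,dx_i\,dx_j.$$
The $C_{ijk}$ are the components in this frame of a tensor of order $3$, the Fubini–Pick form. The Pick invariant is a multiple of $|C|^2$.

**4.2. Symbols.** For a function $f$ of the $k$-jet, $k\geqslant3$, let $\sigma_k(f)(\xi)$ be its derivative at the normal form in the direction $\delta F=(\xi\cdot x)^k/k!$. If $f\in K$ has order exactly $k$, then $\sigma(f):=\sigma_k(f)$ is a nonzero element of $K[\xi]$. Since the frame has order $3$,
$$\sigma_{k+1}(\mathcal D_if)=\xi_i\,\sigma_k(f).\tag{4.3}$$

We need two symbols. Write $(\cdot)_0$ for the trace-free part and $\nabla$ for the Levi-Civita connection of $g$. The Christoffel symbols have order $3$, so
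$$\sigma_4(\nabla_lC)=\xi_l\,(\xi^3)_0.\tag{4.4}$$
A quartic variation $\varphi$ gives $\delta g_{ij}=\varphi_{ij}-\varepsilon_{ij}\Delta\varphi/(n+2)+O(|x|^3)$. The scalar curvature $\chi$ of $g$ then varies at the origin by $\partial^i\partial^j\delta g_{ij}-\Delta\operatorname{tr}\delta g=\frac{n-1}{n+2}\Delta^2\varphi$. Hence
$$\sigma_4(\chi)=\tfrac{n-1}{n+2}\,|\xi|^4.\tag{4.5}$$

From now on, $L\subset K$ is a subfield stable under the $\mathcal D_i$, with $\mathbb R\subsetneq L$. Theorem 2.3 asserts that $L=K$.

**Lemma 4.6.** *$L$ contains the frame components of the connection $\nabla$, of its curvature, and of all covariant derivatives of the curvature.*

*Proof.* Take a nonconstant $f\in L$, of order $k$. By (4.3), the $\mathcal D_i\mathcal D_jf$ with $i\leqslant j$ have linearly independent symbols. So they are algebraically independent over the invariants of order $\leqslant k+1$. These include the $[\mathcal D_i,\mathcal D_j]f$, whence $\det(\mathcal D_i\mathcal D_jf)\neq0$.

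Apply $[\mathcal D_i,\mathcal D_j]=\sum c_{ij}^l\mathcal D_l$ to $\mathcal D_1f,\dots,\mathcal D_nf$. Cramer's rule gives $c_{ij}^l\in L$. In an orthonormal frame, the quantities in the statement are polynomials in the $c_{ij}^l$ and their derivatives. ∎

**Lemma 4.7.** *For every nonconstant $f\in L$, one has $\sigma(f)\in L[\xi]$.*

*Proof.* Write $\mathcal D^\alpha=\mathcal D_1^{\alpha_1}\cdots\mathcal D_n^{\alpha_n}$. Let $k\geqslant4$ bound the order of $f$. The $2\binom{t+n}n$ elements $\mathcal D^\alpha f$, $\mathcal D^\beta\chi$ with $|\alpha|,|\beta|\leqslant t$ lie in a field of transcendence degree at most $\binom{t+k+n}n$. For $t$ large they are algebraically dependent over $\mathbb R$. Differentiating a relation of minimal degree gives
$$\sum A_\alpha\,d(\mathcal D^\alpha f)+\sum B_\beta\,d(\mathcal D^\beta\chi)=0,$$
where the $A_\alpha,B_\beta$ belong to $L$ and are not all zero.

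Take the symbol in the highest order which occurs with a nonzero coefficient. By (4.3),
$$A(\xi)\,\sigma(f)+B(\xi)\,\sigma(\chi)=0,\qquad A,B\in L[\xi],\quad(A,B)\neq(0,0).$$
Both symbols are nonzero, so $A\neq0$. By (4.5), $\sigma(f)\in L(\xi)\cap K[\xi]=L[\xi]$. ∎

**Lemma 4.8.** *All the $C_{ijk}$ belong to $L$.*

*Proof for $n=2$.* Here $C=aC_0$, with $C_0$ fixed and $|C_0|^2\neq0$. Let $C_1$ be the image of $C_0$ under a generator of $\mathfrak{so}(\varepsilon)$. It is orthogonal to $C_0$, and $|C_1|^2\neq0$. We have
$$\nabla_lC=(\mathcal D_la)\,C_0+a\,\Gamma_l\,C_1,$$
where the connection coefficient $\Gamma_l$ lies in $L$. Pair with $C_1$ and use (4.4):
$$\sigma_4(\Gamma_l)=\frac{\xi_l\,C_1(\xi,\xi,\xi)}{a\,|C_1|^2}.$$
Lemma 4.7 gives $a\in L$.

*Proof for $n\geqslant3$.* Consider the Cotton tensor of $g$:
$$T_{jkl}=\nabla_lP_{jk}-\nabla_kP_{jl},\qquad P=\mathrm{Ric}-\frac{\chi}{2(n-1)}\,g.$$
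Its components lie in $L$. The curvature of the Hessian metric $h$ is quadratic in the $u_{ijk}$, hence has order $3$, and
$$\mathrm{Ric}(h)_{jk}=\tfrac14\big(u_{jpq}\,u_k{}^{pq}-u_{jkp}\,u^{pq}{}_q\big),$$
with indices raised by $h$. Under a conformal change by $e^{2\psi}$, the Cotton tensor changes by a multiple of the Weyl tensor contracted with $d\psi$. Between $h$ and $g$, this term has order $\leqslant3$. So $T$ has order $\leqslant4$, and $\sigma_4(T)$ can be computed with $h$.

Put $c_j=C_{jpq}\xi^p\xi^q$. Since $C$ is trace-free,
$$\sigma_3\big(\mathrm{Ric}(h)_{jk}\big)=\tfrac14\big(\xi_jc_k+\xi_kc_j-|\xi|^2C_{jkp}\xi^p\big).$$
Thus $\sigma_4(T_{jkl})=\xi_l\pi_{jk}-\xi_k\pi_{jl}$, where $\pi=\sigma_3(P(h))$ depends linearly on $C$, with real coefficients. For complex $\xi$ with $|\xi|^2=0$,
$$\pi_{jk}=\tfrac14\Big(\xi_jc_k+\xi_kc_j-\frac{C(\xi,\xi,\xi)}{n-1}\,\varepsilon_{jk}\Big).$$

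We claim that the linear map $C\mapsto\sigma_4(T)$ is injective on trace-free cubics. Let $\xi\neq0$ be null. As $n\geqslant3$, there is a vector $v$ with $\xi(v)=0$ and $\xi\wedge v^\flat\neq0$. Contracting the index $j$ with $v$ gives a nonzero constant times $C(\xi,\xi,\xi)\,\xi\wedge v^\flat$. If $\sigma_4(T)=0$, then $C$ vanishes on the complex null cone, so it is divisible by $\varepsilon(x)$. Being trace-free, it is zero.

So the $C_{ijk}$ are real linear combinations of the coefficients of $\sigma_4(T)$. These lie in $L$ by Lemma 4.7. ∎

*Proof of Theorem 2.3.* By Lemmas 4.6 and 4.8, $L$ contains $\chi$ and the $\nabla_lC_{ijk}$. These are affine functions of $F_4$, with constant terms in $\mathbb R(\Sigma)\subset L$. By (4.4) and (4.5), their linear parts are, up to nonzero constants, $\Delta^2F_4$ and the $(\partial_lF_4)_0$.

Suppose that these linear parts vanish on a quartic $\varphi$. Then $\varepsilon$ divides every $\partial_l\varphi$, so $\varphi=\varepsilon\,p$ by Euler's identity. Next, $\varepsilon$ divides every $x_lp$, hence $p$. So $\varphi$ is a multiple of $\varepsilon^2$. Since $\Delta^2\varepsilon^2=8n(n+2)$, we get $\varphi=0$.

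Therefore the coefficients of $F_4$ lie in $L$. By (2.1) and induction, so do those of every $F_k$. ∎

## 5. Branch $r<n$: Differentiation Along the Rulings

**5.1. Dual jets.** Rename the variables $(x,y)\in\mathbb R^r\times\mathbb R^{n-r}$, with $F_{xx}$ invertible. We use the classical partial Legendre transform
$$p=F_x,\qquad\Phi(p,y)=p\cdot x-F.$$
One has $\Phi_{yy}=F_{yx}F_{xx}^{-1}F_{xy}-F_{yy}$. So the Hessian has constant rank $r$ exactly when
$$\Phi=\gamma_0(p)+\sum_{b=1}^{n-r}y_b\,\gamma_b(p).$$
The $\gamma_b$ are arbitrary, apart from the open condition $\det\Phi_{pp}\neq0$. The tangent hyperplanes are $\{u=p\cdot x-\Phi(p,y)\}$, one for each $p$. The rulings are the sets $p=\text{const}$.

Thus $(p,j^N_p\gamma)$ is the dual $N$-jet. Let $\mathcal Y_N$ be the manifold of triples $(p,j_p^N\gamma,y)$: a dual $N$-jet together with a point of its ruling. The group $G$ acts locally on $\mathcal Y_N$. The $(N+1)$-jet of the hypersurface determines the point of $\mathcal Y_N$. In turn, that point determines the $N$-jet, through an equivariant submersion.

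**Observation 5.2.** *The derivations $\mathcal D_{r+1},\dots,\mathcal D_n$ of Theorem 2.4 are invariant vector fields on the finite-dimensional manifold $\mathcal Y_N$.*

Indeed, they span the kernel of the Hessian. So they are combinations of the $\partial/\partial y_b$ at fixed $p$, with coefficients of order $\ell\leqslant N$.

**Lemma 5.3.** *Let $Z\subset\mathbb R^s$ be a submanifold of dimension $\nu$, and let $V$ be a vector field on $Z$. For almost every polynomial $J$ of degree $\leqslant2\nu$ on $\mathbb R^s$, the map $(J,VJ,\dots,V^{2\nu-1}J)$ is an immersion of $\{V\neq0\}$.*

*Proof.* Let $B$ be the unit tangent bundle of $\{V\neq0\}$. It has dimension $2\nu-1$. Fix $(z,v)\in B$, and take coordinates near $z$ in which $V=\partial_1$. The $2\nu$ functionals $J\mapsto v(V^jJ)$, $0\leqslant j<2\nu$, are then given by nonzero homogeneous operators of the distinct orders $1,\dots,2\nu$. Our polynomials realize all $2\nu$-jets at $z$, so these functionals are linearly independent on them.

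Consequently, the triples $(z,v,J)$ at which all the functionals vanish form a manifold whose dimension is one less than that of the space of polynomials. Its projection to that space has measure zero. ∎

*Proof of Theorem 2.4(1).* Let $Z\subset\mathcal Y_N$ be the preimage of the cross-section. It is embedded in some $\mathbb R^s$ by the coordinates of $\mathcal Y_N$. Functions on $Z$ correspond to invariants on $\mathcal Y_N$. These have order $\leqslant N+1$, and they include all invariants of order $\leqslant\ell+1$. By Observation 5.2, each $\mathcal D_a$ with $a>r$ induces a vector field $V_a$ on $Z$.

Now $V_a$ vanishes at a point exactly when $\mathcal D_a$ is tangent to the $G$-orbit there. This means that some element of $\mathfrak g$ fixes the dual $N$-jet and moves the base point with velocity $\mathcal D_a$. So the common zeros of the $V_a$ are precisely the exceptional points.

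Choose $J$ satisfying Lemma 5.3 for all the $V_a$ at once. At a non-exceptional point, some $V_a$ is nonzero, and $(\mathcal D_a^jJ)_{j<2\nu}$ is an immersion of $Z$. Near that point, every invariant of order $\leqslant\ell+1$ is an analytic function of these derivatives. We conclude by (2.1). ∎

*Proof of Theorem 2.4(2).* Choose analytic $\gamma_b$ which, together with their first derivatives, are algebraically independent over $\mathbb R(p)$. Suppose that $v\in\mathfrak g$ fixes all their jets at one point. On the dual space, $v$ is a polynomial vector field $\sum\eta_i\partial_{p_i}+\sum\varphi_b\partial_{\gamma_b}$. By analyticity it is tangent to the graph of $\gamma$:
$$\varphi_b(p,\gamma)=\sum_i\eta_i(p,\gamma)\,\partial_i\gamma_b.$$
Independence forces $\eta=\varphi=0$, so $v=0$.

The stabilizer algebras decrease with $N$, hence vanish for some finite $N$ at this jet. The jets at which they do not vanish form an algebraic subset, which is therefore proper. ∎

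Theorems 2.3 and 2.4 together prove the Main Theorem.

**Example 5.4.** In rank $1$ there is a closed formula. Let $c(s)$ be a curve in $\mathbb R^{n+1}$ with $\det(c',\dots,c^{(n+1)})=\pm1$, so that $c^{(n+2)}=\sum_{j=1}^n\kappa_jc^{(j)}$. The analogues of the surfaces with $W\neq0$ are the hypersurfaces
$$c(s)+y_1c'(s)+\cdots+y_{n-1}c^{(n-1)}(s),\qquad y_{n-1}\neq0.$$
The curve is recovered as the edge of regression. So the invariants are the functions of the $y_j$ and the $\kappa_j^{(i)}$, and $\partial_s,\partial_{y_j}$ are invariant derivations. Put
$$J=y_1^{n+1}+\sum_{j=1}^n\kappa_j\,y_1^{j-1}+\sum_{j=2}^{n-1}y_j^2.$$
Then $\partial_{y_1}^nJ=(n+1)!\,y_1$, and $\partial_{y_j}J=2y_j$ for $j\geqslant2$. The lower $y_1$-derivatives give $\kappa_n,\dots,\kappa_1$ in turn. So $J$ generates everywhere, without any division.

## 6. Primitive Elements for Noncommuting Derivations

The two devices in the next proof, differentiation with respect to parameters and conjugation by automorphisms, are those of Pogudin [P], who treats commuting operators.

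**Proposition 6.1.** *Let $K=\mathbb R\langle a_1,\dots,a_s\rangle$ be a field with finitely many $\mathbb R$-derivations $\mathcal D_i$. Assume that the matrix $(\mathcal D_ia_j)_{i\leqslant m,\,j\leqslant s}$ has rank $m\geqslant1$, and write $\mathcal D^\alpha=\mathcal D_1^{\alpha_1}\cdots\mathcal D_m^{\alpha_m}$. Assume that, for some integers $t$ and $e$,*
$$\operatorname{trdeg}_{\mathbb R}\mathbb R\big(\mathcal D^\alpha a_j:|\alpha|\leqslant t,\ j\leqslant s\big)<e\binom{t+m}m.$$
*Then $K=\mathbb R\langle P_1(a),\dots,P_e(a)\rangle$ for generic real polynomials $P_i$ of degree $\leqslant2t+1$.*

*Proof.* Adjoin indeterminates $\theta_{i\beta}$, killed by all the derivations. Put
$$J_i=\sum_{|\beta|\leqslant2t+1}\theta_{i\beta}\,a^\beta,\qquad L=\mathbb R(\theta)\langle J_1,\dots,J_e\rangle\subset K(\theta).$$
By hypothesis, the $\mathcal D^\alpha J_i$ with $|\alpha|\leqslant t$ satisfy a nonzero polynomial relation $R$ over $\mathbb R(\theta)$. Take $R$ of minimal degree. For some $i$, the values $R_\alpha\in L$ of the partial derivatives $\partial R/\partial(\mathcal D^\alpha J_i)$ are not all zero. Differentiating the relation with respect to $\theta_{i\beta}$ gives
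$$\sum_\alpha R_\alpha\,\mathcal D^\alpha(a^\beta)\in L\qquad(|\beta|\leqslant2t+1).\tag{6.2}$$

By the chain rule, the left side equals $\lambda(X^\beta)$, where $\lambda$ is a linear functional on polynomials in $X_1,\dots,X_s$, of the form
$$\lambda(Q)=\sum_{|\gamma|\leqslant t}c_\gamma\,(\partial^\gamma Q)(a).$$
This functional is nonzero. Indeed, let $d$ be the largest $|\alpha|$ with $R_\alpha\neq0$. Then
$$\sum_{|\gamma|=d}c_\gamma\,\eta^\gamma=\sum_{|\alpha|=d}R_\alpha\prod_{l\leqslant m}(\eta\cdot\mathcal D_la)^{\alpha_l},$$
and the $m$ linear forms $\eta\cdot\mathcal D_la$ are independent.

Let $\tau$ be an automorphism of an algebraic closure of $K(\theta)$ which fixes $L$. By (6.2), $\lambda$ agrees in degrees $\leqslant2t+1$ with
$$\lambda^\tau(Q)=\sum\tau(c_\gamma)\,(\partial^\gamma Q)(\tau a).$$
Suppose that $\tau a_j\neq a_j$. The polynomials $(X_j-\tau a_j)^{t+1}Q$ with $\deg Q\leqslant t$ are killed by $\lambda^\tau$, hence by $\lambda$. But they realize all $t$-jets at $a$, so $\lambda=0$, a contradiction.

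Thus every such $\tau$ fixes every $a_j$. In characteristic zero this means that $a_j\in L$. Write each $a_j$ as a quotient of polynomials in $\theta$ and in the derivatives of the $J_i$. The denominators are nonzero elements of $K[\theta]$, and they stay nonzero for generic real values of $\theta$. ∎

## 7. Arbitrary Branches

**7.1. Definitions.** A *branch* is a sequence of irreducible $G$-invariant algebraic subvarieties $\mathcal E_k$ of the spaces of $k$-jets of graphs $\mathbb R^n\to\mathbb R^q$, with Zariski dense real points. We require that $\mathcal E_{k+1}$ project dominantly to $\mathcal E_k$, and that the total derivatives of the equations of $\mathcal E_k$ vanish on $\mathcal E_{k+1}$.

Put $\mathcal F_k=\mathbb R(\mathcal E_k)$ and $\mathcal F=\bigcup\mathcal F_k$. Put $K_k=\mathcal F_k^G$ and $K_\infty=\mathcal F^G$. The total derivatives $\mathsf D_i$ act on $\mathcal F$, and we write $\mathsf df=\sum\mathsf D_if\,dx_i$.

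Let $m$ be the dimension of the $\mathcal F$-span of $\mathsf dK_\infty$, and choose a basis $\mathsf dz_1,\dots,\mathsf dz_m$ with $z_j\in K_\infty$. For $f\in K_\infty$, write
$$\mathsf df=\sum_j(\partial_jf)\,\mathsf dz_j.$$
By uniqueness and equivariance, $\partial_jf\in K_\infty$. These are the Tresse derivations. They extend uniquely to any finite extension $K$ of $K_\infty$.

A *system of invariant derivations* of $K$ is a finite family with the same $K$-span as the $\partial_j$. This covers the moving frames of algebraic cross-sections, whose normalized invariants form a finite extension of $K_\infty$ (see [Kr]).

Part (1) of the next statement is a form of the global Lie–Tresse theorem [KL]. We include a proof, since it also yields part (2).

**Proposition 7.2.**

**(1)** *For $k$ large, $K_{k+1}=K_k(\partial_1K_k,\dots,\partial_mK_k)$.*

**(2)** *$\dim\mathcal E_k\leqslant q\binom{k+m}m+O(1)$.*

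**(3)** *If $q=1$ and $\mathcal E$ satisfies a nontrivial equation, then $\dim\mathcal E_k=O(k^{n-1})$.*

*Proof.* Let $\Omega_k$ be the $\mathcal F$-span of the Kähler differentials $d\mathcal F_k$, with $\mathcal F_{-1}=\mathbb R(x)$. The quotient $S_k=\Omega_k/\Omega_{k-1}$ has dimension $\operatorname{trdeg}(\mathcal F_k/\mathcal F_{k-1})$. The rule $\xi_i[df]=[d\mathsf D_if]$ makes $S=\bigoplus_{k\geqslant0}S_k$ a graded quotient of $\mathcal F[\xi_1,\dots,\xi_n]^q$. In case (3), $S$ is a proper quotient of $\mathcal F[\xi]$. So $\dim S_k=O(k^{n-2})$, which proves (3).

By Rosenlicht's theorem [R], the transcendence degree of $K_k$ is the codimension of the generic orbits in $\mathcal E_k$. So $dK_k$ spans the annihilator of $\mathfrak g$ among the differentials of $\mathcal F_k$. The generic orbit dimension is nondecreasing and bounded, hence constant for $k$ large. For such $k$:
$$\text{every differential of }\mathcal F_k\text{ is an }\mathcal F_k\text{-linear combination of }dK_k\text{ and }d\mathcal F_{k-1}.\tag{7.3}$$

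The fields $w=\sum w_i\mathsf D_i$ which kill $K_\infty$ form an $\mathcal F$-vector space of dimension $n-m$. Choose a basis, and take $k$ so large that its coefficients lie in $\mathcal F_k$. For $f\in K_k$, the identity $wf=0$ gives $(w\cdot\xi)[df]=0$ in $S_{k+1}$. By (7.3), these $n-m$ independent linear forms kill $S_k$. So for $k$ large, $S_k$ is a quotient of the degree $k$ part of $q$ copies of a polynomial ring in $m$ variables. Summing over $k$ proves (2).

Finally, put $L=K_k(\partial_1K_k,\dots,\partial_mK_k)$, a subfield of $K_{k+1}$ for $k$ large. Express the differentials of the jet coordinates of order $k$ by (7.3), and evaluate on $\mathsf D_i$. Since $\mathsf D_if=\sum\partial_jf\,\mathsf D_iz_j$, we get $\mathcal F_{k+1}=\mathcal F_k(L)$.

The fields $\mathcal F_k$ and $K_\infty$ are linearly disjoint over $K_k$. Indeed, take a shortest $\mathcal F_k$-linear relation among elements of $K_\infty$, with one coefficient equal to $1$. Applying $G$ and subtracting shows that all its coefficients are invariant. It follows that $K_\infty\cap\mathcal F_k(L)=L$, which proves (1). ∎

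*Proof of Theorem 2.6.* Write $K=K_\infty(\zeta)$ and $K'_k=K_k(\zeta)$. Take $k$ so large that Proposition 7.2(1) holds from $k$ on, and that $K_k'$ contains:

- the $z_j$, the $\partial_j\zeta$, and the coefficients of the minimal polynomial of $\zeta$;
- coefficients expressing the $\mathcal D_i$ and the $\partial_j$ in terms of each other.

Let $a_1,\dots,a_s$ be field generators of $K'_k$ over $\mathbb R$. Then $K=\mathbb R\langle a\rangle$. After renumbering the derivations, $(\mathcal D_ia_j)_{i\leqslant m}$ has rank $m$. The $\mathcal D^\alpha a_j$ with $|\alpha|\leqslant t$ lie in $K'_{k+t}$, whose transcendence degree is at most $\dim\mathcal E_{k+t}$.

By Proposition 7.2(2), Proposition 6.1 applies for $t$ large with $e=q+1$. It applies with $e=1$ when $\dim\mathcal E_k=o(k^m)$. By Proposition 7.2(3), this is so in case (3).

It remains to treat hypersurfaces of rank $r<n$. Their jets are parametrized by the $\mathcal Y_k$, so they form a branch, on which the Hessian determinant vanishes. We must show that $m=n$. Let $w$ be a total vector field which kills all invariants.

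The dimension of the space of dual $k$-jets grows like $k^r$. By Proposition 7.2(2), applied in the dual space, there are $r$ invariants of the dual jet which are independent as functions of $p$. Hence $w$ is tangent to the rulings. It also kills the rational invariants of $\mathcal Y_N$. By Rosenlicht's theorem, it is then tangent to the $G$-orbits in $\mathcal Y_N$. For $N$ large, Theorem 2.4(2) forces $w=0$. ∎

## 8. Special Jets, Homogeneous Models and Symmetric Branches

We prove the three parts of Theorem 2.7.

*Proof of (1).* Let $f$ be a nonconstant invariant. Near a jet at which its symbol is nonzero, the equation $f=\text{const}$ can be put in Cauchy–Kovalevskaya form. Since $n\geqslant2$, the $k$-jets of its solutions form manifolds whose dimension tends to infinity with $k$.

All invariant derivatives of $f$ vanish on these solutions. If $f$ generated at the jet of one of them, then all invariants of order $\leqslant k$ would be locally constant on these manifolds. This is impossible for $k$ large, because these invariants separate local orbits, which have dimension at most $\dim G$. ∎

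*Proof of (2).* Put $k=n-3\geqslant3$. For $\alpha\in\mathbb R^k$ with distinct positive entries, consider
$$H_\alpha:\qquad u=x_1x_2+x_1^2y+\sum_{i=1}^k\alpha_i\log z_i.$$
Its Hessian has rank $n-1$.

We determine the elements of $\mathfrak g$ tangent to $H_\alpha$. In the tangency equation, the logarithms force the coefficients to be independent of $u$. The poles force the $z_i$-component to be $\nu_iz_i$. Comparing the remaining monomials gives exactly the fields
$$\begin{aligned}&(b_1+ax_1)\,\partial_{x_1}+(b_2-ax_2-b_3x_1-2b_1y)\,\partial_{x_2}+(b_3-2ay)\,\partial_y\\&\qquad+\sum\nu_iz_i\,\partial_{z_i}+(b_1x_2+b_2x_1+\alpha\cdot\nu)\,\partial_u,\qquad\qquad 2a=\sum\nu_i.\end{aligned}$$
This algebra has dimension $n$ and is transitive on $H_\alpha$. So $H_\alpha$ is homogeneous, and its jets of high order have discrete stabilizer. They carry a moving frame.

The eigenvalues of the linear part are $a,-a,-2a,\nu_1,\dots,\nu_k,0$. An equivalence between two members of the family permutes these linear forms. When $a\neq0$, the field has a zero in $\mathbb R^{n+1}$ if and only if $\alpha\cdot\nu=0$, so an equivalence also matches these hyperplanes. Hence the equivalence class of $H_\alpha$ determines the line $\mathbb R\alpha$ up to finitely many possibilities.

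Suppose that $J$ generates at a jet of $H_{\alpha^0}$. Invariant derivatives vanish on every $H_\alpha$. So for $\alpha$ near $\alpha^0$, the invariants of order $\leqslant\ell+1$ are functions of the number $J(\alpha)$. By (2.1), members with the same $J(\alpha)$ have the same normal form. Since $k\geqslant3$, some level set of $J$ contains a surface, hence infinitely many non-proportional $\alpha$. This is a contradiction. ∎

*Proof of (3).* Consider the surfaces
$$u=x^\beta f(y\,x^{-\alpha}),\qquad x>0,\quad1+\alpha+\beta=0,$$
with $\alpha$ and $f$ arbitrary. They are tangent to $v_\alpha=x\partial_x+\alpha y\partial_y+\beta u\partial_u$. Let $\mathcal E_k$ be the Zariski closure of the $k$-jets of all their images under $G$. It is irreducible, because the parameters range over a connected analytic manifold. So we obtain a branch.

Invariants are constant along the symmetry, so $m\leqslant1$. Since $f$ is arbitrary, $\dim\mathcal E_k\to\infty$. Thus $K_\infty$ has infinite transcendence degree, and $m=1$ by Proposition 7.2(2).

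Take $\alpha\beta\neq0$, and take $f$ satisfying no algebraic differential equation. For fixed $x$, the tangency of a field $v\in\mathfrak g$ is a polynomial relation among $yx^{-\alpha}$, $f$ and $f'$, so it must be trivial. This makes $v$ everywhere parallel to $v_\alpha$. Being affine, $v$ is a constant multiple of $v_\alpha$.

Consequently, for $k$ large, the linear equations expressing tangency to order $k-1$ have a one-dimensional solution space at a generic point of $\mathcal E_k$. This line depends rationally and equivariantly on the jet. If $A$ is the linear part of a field spanning it, then
$$\iota=\frac{(\det A)^2}{(\operatorname{tr}A^2)^3}=\frac{\alpha^2\beta^2}{(1+\alpha^2+\beta^2)^3}$$
is a nonconstant element of $K_\infty$, and it is constant along each surface.

Let $\mathcal D$ be any nonzero invariant derivation, and suppose that $K_\infty=\mathbb R\langle J\rangle$. Since the transcendence degree is infinite, $J,\mathcal DJ,\mathcal D^2J,\dots$ are algebraically independent. In such a field, only real numbers are killed by $\mathcal D$. This contradicts $\mathcal D\iota=0$. By Theorem 2.6(1), exactly two generators are needed. ∎

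## References

[A] D. Aeyels, *Generic observability of differentiable systems*, SIAM J. Control Optim. 19 (1981), 595–603.

[AV] Ö. Arnaldsson, F. Valiquette, *Invariants of surfaces in three-dimensional affine geometry*, SIGMA 17 (2021), 033.

[CM] Z. Chen, J. Merker, *On differential invariants of parabolic surfaces*, arXiv:1908.07867.

[FO] M. Fels, P. J. Olver, *Moving coframes II. Regularization and theoretical foundations*, Acta Appl. Math. 55 (1999), 127–208.

[HO] E. Hubert, P. J. Olver, *Differential invariants of conformal and projective surfaces*, SIGMA 3 (2007), 097.

[Ko] E. R. Kolchin, *Extensions of differential fields, I*, Ann. of Math. 43 (1942), 724–729.

[Kr] B. Kruglikov, *On radicals in differential invariants: global theory vs moving frames*, arXiv:2609.04080.

[KL] B. Kruglikov, V. Lychagin, *Global Lie–Tresse theorem*, Selecta Math. 22 (2016), 1357–1411.

[KSS] B. Kruglikov, E. Schneider, W. Steneker, *On globally invariant Euler–Lagrange equations for curves*, arXiv:2601.06985.

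[M] J. Merker, *Inexistence of non-product Hessian rank 1 affinely homogeneous hypersurfaces $H^n\subset\mathbb R^{n+1}$ in dimension $n\geqslant5$*, arXiv:2202.03030.

[O] P. J. Olver, *Differential invariants of surfaces*, Differential Geom. Appl. 27 (2009), 230–239.

[P] G. Pogudin, *A primitive element theorem for fields with commuting derivations and automorphisms*, arXiv:1812.11375.

[R] M. Rosenlicht, *Some basic theorems on algebraic groups*, Amer. J. Math. 78 (1956), 401–443.

[SYC] T. Sauer, J. A. Yorke, M. Casdagli, *Embedology*, J. Stat. Phys. 65 (1991), 579–616.

[T] F. Takens, *Detecting strange attractors in turbulence*, Lecture Notes in Math. 898, Springer, 1981, 366–381.
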